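\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iga}{\int_\Gamma}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\duav}[1]{\langle{#1}\rangle}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
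\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\begin{document}

\title{On Cahn-Hilliard-de Gennes models with degenerate mobility:
contraction and uniqueness for arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn-Hilliard equation with degenerate mobility $1-u^2$ and
singular gradient coefficient $1/(1-u^2)$, which was proposed by de Gennes for
polymer blends, in a smooth bounded domain of dimension at most three. Weak
solutions of finite energy are known to exist, and their uniqueness was an open
problem. We show that, after an explicit change of unknown, the equation is
governed by an operator which is monotone in $L^2$ up to a linear perturbation.
We deduce that every measurable datum with values in $[-1,1]$ gives rise to
exactly one weak solution. The datum need not be continuous, have finite energy,
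or stay away from the pure phases. The solution map is Lipschitz continuous in a
distance of Hellinger type, with a constant that does not depend on the data.
These results hold for all coefficients in a neighbourhood of those of
de Gennes, and they imply the existence of the global attractor.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K35, 35K65, 35A02, 47H05, 82D60.

\section{Introduction}
\label{sec:intro}

We consider the degenerate fourth order system
\begin{align}
 \label{CH1}
 & u_t-\dive\big(b(u)\nabla w\big)=0,\\
 \label{CH2}
 & w=-a(u)\Delta u-\frac{a'(u)}2|\nabla u|^2+F'(u)
\end{align}
in $(0,T)\times\Omega$, where $\Omega\subset\RR^d$, $d\le3$, is a smooth bounded
domain with boundary $\Gamma$. The initial and boundary conditions are
\begin{equation}\label{bc}
 u|_{t=0}=u_0\quad\text{in }\Omega,\qquad
 \partial_{\bn}u=b(u)\partial_{\bn}w=0\quad\text{on }(0,T)\times\Gamma.
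\end{equation}
The unknown $u\in[-1,1]$ is the difference of the volume fractions of two
components, and $w$ is the chemical potential. Our model case is
\begin{equation}\label{dG}
 a(r)=\frac1{1-r^2},\qquad b(r)=1-r^2,
\end{equation}
with the Flory-Huggins potential
\begin{equation}\label{FH}
 F(r)=\theta_1(1+r)\log(1+r)+\theta_2(1-r)\log(1-r)-\frac{\theta_0}2r^2 .
\end{equation}
With these choices, \eqref{CH1}-\eqref{CH2} is the model of de Gennes \cite{dG}
for spinodal decomposition in a blend of two polymers (see also \cite{Bi}). The
singularity of $a$ comes from the connectivity of the chains, and the mobility
$b$ vanishes in the pure phases. Formally, the system is a gradient flow of the
energy
\begin{equation}\label{energy}
 \mathcal E(u)=\io\Big(\frac{a(u)}2|\nabla u|^2+F(u)\Big).
\end{equation}

For constant mobility and bounded $a$, the problem was studied by Schimperna and
Paw\l ow \cite{SP1}. They removed the quadratic gradient term from \eqref{CH2}
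by passing to the variable $z$ defined by $\nabla z=a(u)^{1/2}\nabla u$. They
also proved uniqueness when the second variation of the gradient energy is
positive along the segment that joins two solutions. In \cite{SP2} the same
authors treated the singular coefficient in \eqref{dG}, again with constant
mobility, as a first step towards the degenerate system. For mobilities that are
nonconstant but strictly positive, uniqueness of weak solutions has been
obtained in two dimensions \cite{CGGG,CGGS}.

Much less is known when the mobility degenerates. Elliott and Garcke \cite{EG}
constructed weak solutions for constant $a$, and Canc\`es and Matthes \cite{CM}
did so for a nonlocal flow of the energy \eqref{energy} with singular $a$.
Existence for the de Gennes system itself, with data of finite energy, is a
recent theorem of Conti, Giorgini and Ricchi \cite{CGR}. They list the
uniqueness of weak solutions and the long-time dynamics among the open problems
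for degenerate mobilities.

The closest uniqueness results concern the Derrida-Lebowitz-Speer-Spohn (DLSS)
equation, which corresponds to $a(r)=1/r$ and $b(r)=r$ on the half-line. In the
variable $z=\sqrt u$, and up to a time scale, it reads
$z_t+\Delta^2z-(\Delta z)^2/z=0$. This operator is monotone in $L^2$, because
the quadratic form of its linearization is a perfect square. The property was
used by J\"ungel and Pinnau \cite{JP}. It underlies the uniqueness theorem of
Fischer \cite{Fi} and the contraction semigroup constructed on convex domains by
Matthes, Savar\'e and Schlichting \cite{MSS}.

Our aim is to prove uniqueness for \eqref{CH1}-\eqref{bc} with no restriction on
the initial datum. In the case \eqref{dG} the variable of \cite{SP1} is
$z=\arcsin u$, and the system becomes
\begin{equation}\label{zintro}
 z_t+\Delta^2z+\tan z\,(\Delta z)^2+|\nabla z|^2\Delta z
 =\text{terms of second order}.
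\end{equation}
The cubic term destroys the perfect square, and there is a reason not to treat
it as a perturbation. The left hand side of \eqref{zintro} is invariant under
$(t,x)\mapsto(\lambda^4t,\lambda x)$, and for $d=3$ a datum of finite energy may
be homogeneous of degree zero near a point. For such a datum, scaling suggests
that a Gronwall coefficient made of norms of the solution is no better than
$1/t$, however smooth the solution is for $t>0$. One therefore needs an
inequality in which no norm of the solution appears.

We obtain it by making a second change of variable, namely
\begin{equation}\label{phi}
 v=\phi(z):=\int_0^z\omega(r)^{1/2}\,dr,\qquad
 \omega(z):=3+7\cos z-\cos^2z .
\end{equation}
We prove that the operator in the equation for $v$ is monotone in $L^2(\Omega)$
up to a multiple of the identity. As in \cite{SP1}, this reduces to the sign of
a quadratic form along segments, which are now segments in the variable $v$. The
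form is not pointwise positive, but it becomes so when five explicit divergences
are added to it. Integration by parts formulas of this kind go back to Dal
Passo, Garcke and Gr\"un \cite{DGG}. Their systematic reduction to polynomial
inequalities is due to J\"ungel and Matthes \cite{JM1}, who used it to construct
entropies. Here it is applied to the linearized equation.

As a consequence, every measurable $u_0$ with $|u_0|\le1$ generates one and only
one weak solution, and any two weak solutions satisfy
\begin{equation}\label{lipintro}
 \|\arcsin u_1(t)-\arcsin u_2(t)\|_{L^2(\Omega)}
 \le\sqrt3\,e^{Lt}\,\|\arcsin u_1(0)-\arcsin u_2(0)\|_{L^2(\Omega)},
\end{equation}
where $L$ depends only on $\Omega$ and $F$. The distance in \eqref{lipintro} is
equivalent to the Hellinger distance between the pairs of volume fractions. The
uniqueness class contains the solutions of \cite{CGR}, and $\Omega$ need not be
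convex. Since our main inequality is strict, the result extends to small
perturbations of \eqref{dG}. These include blends whose components have slightly
different segment lengths. The case of constant $a$ is not covered.

The paper is organized as follows. Section~\ref{sec:tools} contains the
assumptions, the first change of variable and two auxiliary inequalities. In
Section~\ref{sec:well} we state the main theorem and derive it from the
monotonicity property, which is proved in Section~\ref{sec:mono}. Some
consequences are collected in Section~\ref{sec:further}.

\section{Notation and technical tools}
\label{sec:tools}

We write $Q:=(0,T)\times\Omega$ and $H:=L^2(\Omega)$, with scalar product
$(\cdot,\cdot)$ and norm $\|\cdot\|$. We set
\[
 W:=\{v\in H^2(\Omega):\ \partial_{\bn}v=0\text{ on }\Gamma\},\qquad
 \calU:=\{u\in H:\ |u|\le1\text{ a.e.}\},
\]
and $\duav{\cdot,\cdot}$ is the duality between $W'$ and $W$. Since $d\le3$, the
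space $W$ is an algebra and is compactly embedded in
$W^{1,4}(\Omega)\subset C^0(\overline\Omega)$. Its smooth elements are dense.
For such elements, tangential differentiation of the boundary condition gives
\begin{equation}\label{II}
 |D^2v\nabla v\cdot\bn|\le c|\nabla v|^2\quad\text{on }\Gamma.
\end{equation}

Our assumptions on the coefficients are
\begin{align}
 \label{hp1}
 & a(r)=\frac{a_0(r)}{1-r^2},\quad b(r)=(1-r^2)b_0(r),\qquad
   a_0,b_0\in C^\infty([-1,1]),\\
 \label{hp2}
 & \|a_0-1\|_{C^4([-1,1])}+\|b_0-1\|_{C^4([-1,1])}\le\delta_*,\\
 \label{hp3}
 & F\in C^2(-1,1),\qquad bF''=\Pi'\quad\text{for some }\Pi\in C^\infty([-1,1]).
\end{align}
Here $\delta_*>0$ is an absolute constant, which will be reduced finitely many
times. Condition \eqref{hp3} holds for \eqref{FH} with arbitrary
$\theta_0,\theta_1,\theta_2$, and also for every smooth potential. The letter
$c$ stands for positive constants that depend at most on $\Omega,a,b,F$, unless
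we say otherwise. The letters $c_0$ and $\kappa$ stand for positive
{\sl absolute}\/ constants.

\subsection{The angle variable}

Following \cite[Sec.~5]{SP1}, with a different normalization, we put
\[
 z=Z(u):=-\frac\pi2+\frac1\ell\int_{-1}^ua(r)^{1/2}\,dr,\qquad
 \ell:=\frac1\pi\int_{-1}^1a(r)^{1/2}\,dr .
\]
The map $Z$ is a homeomorphism of $[-1,1]$ onto $[-\pi/2,\pi/2]$, and
$Z=\arcsin$ if $a_0\equiv1$. Throughout the paper
\[
 s:=\sin z,\qquad g:=\cos z .
\]
For functions of the angle, a prime denotes $d/dz$ and a dot denotes $d/ds$.

With $r_\tau:=1-\tau(1-r)$ we have
\[
 \frac\pi2-Z(r)=\frac{(1-r)^{1/2}}\ell
 \int_0^1\Big(\frac{a_0(r_\tau)}{\tau(1+r_\tau)}\Big)^{1/2}d\tau,
\]
and there is a similar formula at $r=-1$. The cosine is an entire function of
the square of its argument. Hence $\sin Z$ is smooth on $[-1,1]$, and it depends
continuously on $a_0$ in the $C^4$ norm. For small $\delta_*$ we can thus write
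$u=U(s)$, where $U$ is a smooth diffeomorphism of $[-1,1]$ which tends to the
identity in $C^4$ as $\delta_*\to0$. Let
\[
 G:=\frac{du}{dz}=\dot U(s)\,g=\ell\,a(u)^{-1/2},\qquad M:=a_0(u)b_0(u).
\]
Then \eqref{CH2} reads $w=-\ell^2\Delta z/G+F'(u)$, and the flux is
$b(u)\nabla w=-MG^2\nabla(\Delta z/G)+\nabla\Pi(u)$. Accordingly, for $z$ in
\[
 K:=\{z\in W:\ |z|\le\pi/2\}
\]
and $\varphi\in W$, we define
\begin{equation}\label{defA}
 \duav{\calA(z),\varphi}:=\io\Delta z\,
 \big(MG\Delta\varphi+(2M\nabla G+G\nabla M)\cdot\nabla\varphi\big)
 +\io\nabla\Pi(u)\cdot\nabla\varphi .
\end{equation}
Where $g>0$, the factor multiplying $\Delta z$ equals
$G^{-1}\dive(MG^2\nabla\varphi)$. In the model case $M=1$ and $G=g$.

We call $z\in K$ {\sl separated}\/ if $|z|<\pi/2$ on $\overline\Omega$. For any
$z\in K$, both $\nabla z$ and $D^2z$ vanish a.e.~on $\{g=0\}$. All expressions
that contain one of them as a factor are understood to be zero on that set. With
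this convention we put
\[
 \calI(z):=\io\Big(\frac{|D^2z|^2}g+\frac{|\nabla z|^4}{g^3}\Big),\qquad
 K_*:=\{z\in K:\ \calI(z)<\infty\}.
\]
Separated functions belong to $K_*$.

To find the equation for $z$, let $\psi=G\varphi$. Where $g>0$ we have
\[
 \frac1G\dive(MG^2\nabla\varphi)
 =M\Delta\psi-\frac{MG'}G\psi\Delta z-\frac{(MG')'}G\psi|\nabla z|^2
 +M'\nabla z\cdot\nabla\psi .
\]
Notice that $G'=-s\dot U+(1-s^2)\ddot U$ is a smooth function of $s$. Therefore
\[
 \eps_0:=M-1,\qquad \eps_1:=-1-\frac1{\dot U}\frac{d}{ds}(MG'),\qquad
 \eps_2:=-\frac{M\ddot U}{\dot U},\qquad \eps_3:=\dot M
\]
are smooth functions of $s$. They vanish in the model case, and
\begin{equation}\label{small}
 \eps:=\max_i\|\eps_i\|_{C^1([-1,1])}\to0\quad\text{as }\delta_*\to0 .
\end{equation}
Moreover, there are smooth functions $\pi_1,\pi_2$ of $s$ such that
\[
 R:=\frac{\Delta\Pi(u)}G=\pi_1\big(\Delta z-\tan z\,|\nabla z|^2\big)
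 +\pi_2\,g|\nabla z|^2 .
\]
For $z\in K_*$ we can then define $\calF(z)\in W'$ by
\begin{align}\nonumber
 \duav{\calF(z),\psi}:=\io\Delta z\,\Big[
 &(1+\eps_0)(\Delta\psi+\psi\tan z\,\Delta z)+(1+\eps_1)\psi|\nabla z|^2\\
 \label{defF}
 &+\eps_2\,g\psi\Delta z+\eps_3\,g\nabla z\cdot\nabla\psi\Big]-\io R\psi .
\end{align}
Since $\Pi(u)\in W$, the above computation shows that
\begin{equation}\label{AF}
 \duav{\calA(z),\varphi}=\duav{\calF(z),G\varphi}
 \qquad\forall\,z\in K_*,\ \varphi\in W .
\end{equation}

We fix a smooth function $\zeta:\RR\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and
$\zeta=1$ on $[2,\infty)$, and we set $\zeta_n(z):=\zeta(n\cos z)$. Then
\begin{equation}\label{cut}
 g|\zeta_n'|+g^2|\zeta_n''|\le c_0\,\mathbf 1_{\{0<g<2/n\}} .
\end{equation}

\subsection{Two integral inequalities}

The first inequality is of Bernis type (cf.~\cite{Be}).

\begin{lemma}\label{lem:bernis}
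 For every $z\in K$ we have $\io g^{-2}|\nabla z|^4\le c_0\|D^2z\|^2$.
\end{lemma}

\begin{proof}
If $z$ is smooth and separated, we integrate
$\dive(\tan z\,|\nabla z|^2\nabla z)$ and get
\[
 \io\frac{|\nabla z|^4}{g^2}
 =-\io\tan z\,\big(|\nabla z|^2\Delta z+2D^2z\nabla z\cdot\nabla z\big)
 \le c_0\Big\|\frac{|\nabla z|^2}g\Big\|\,\|D^2z\| .
\]
By density the inequality holds for all separated $z$. In general, we apply it
to $\lambda z$ and let $\lambda\nearrow1$, using Fatou's lemma.
\end{proof}

From now on $\nu:=\nabla z/|\nabla z|$. Where $\nabla z=0$, $\nu$ is an
arbitrary unit vector.

\begin{lemma}\label{lem:entr}
 Let $z\in K$ and $\sigma\in(0,1)$, and put
 \[
  k:=\frac1{g+\sigma},\quad\vartheta:=gk,\quad X:=-\tan z\,|\nabla z|^2,\quad
  \calI_\sigma(z):=\io k\Big(|D^2z|^2+\frac{|\nabla z|^4}{g^2}\Big).
 \]
 Then, with constants independent of $\sigma$,
 \begin{equation}\label{entr1}
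  \io k|\nabla z|^2\le c\,\calI_\sigma(z)^{1/2},\qquad
  \io k\Delta z\big(\Delta z+(1-\vartheta)X\big)\ge\kappa\,\calI_\sigma(z)-c .
 \end{equation}
\end{lemma}

\begin{proof}
The first bound follows from H\"older's inequality, since $kg^2\le1$. For the
second one, let $z$ be smooth and separated, and let
\[
 \bV:=k\big(D^2z\nabla z-\Delta z\nabla z-\tfrac12X\nabla z\big).
\]
We have $k'|\nabla z|^2=-\vartheta kX$ and
$g^{-2}|\nabla z|^4=X^2+|\nabla z|^4$. Hence, with $j:=1+\vartheta\in[1,2]$ and
$J:=\frac12\Id-j\,\nu\otimes\nu$,
\[
 k\Delta z\big(\Delta z+(1-\vartheta)X\big)+\dive\bV
 =k\Big(|D^2z|^2+X\,D^2z:J+\frac j2X^2+\frac12|\nabla z|^4\Big).
\]
Since $|J|^2=\frac d4-j+j^2\le2j-\frac54$, the right hand side is at least
\[
 k\Big(\Big|D^2z+\frac X2J\Big|^2+\frac5{16}X^2+\frac12|\nabla z|^4\Big)
 \ge\kappa\,k\Big(|D^2z|^2+\frac{|\nabla z|^4}{g^2}\Big).
\]
By \eqref{II} and the trace theorem in $W^{1,1}(\Omega)$,
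\[
 \iga|\bV\cdot\bn|\le c\iga k|\nabla z|^2
 \le c\io k|\nabla z|\big(|\nabla z|+|D^2z|+|X|\big)
 \le c\big(\calI_\sigma^{1/2}+\calI_\sigma^{3/4}\big),
\]
and Young's inequality gives the claim. By density it holds for all separated
$z$. For general $z\in K$ we use $\lambda z$ with $\lambda\nearrow1$. Dominated
convergence applies by Lemma~\ref{lem:bernis}, because $k\le1/\sigma$ and
$\cos(\lambda z)\ge\cos z$.
\end{proof}

\section{Well-posedness of the degenerate problem}
\label{sec:well}

We shall work with the following notion of solution.

\begin{definition}\label{def:sol}
 A {\rm weak solution} to \eqref{CH1}-\eqref{bc} is a function
 $u\in C^0([0,T];H)$, with values in $\calU$ and with $u(0)=u_0$, such that
 \begin{equation}\label{regz}
  z=Z(u)\in L^2(\tau,T;W)\qquad\forall\,\tau\in(0,T)
 \end{equation}
 and
 \begin{equation}\label{weak}
  \frac d{dt}(u,\varphi)+\duav{\calA(z),\varphi}=0
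  \quad\text{in }\calD'(0,T),\qquad\forall\,\varphi\in W .
 \end{equation}
\end{definition}

No energy or entropy inequality is part of the definition. Our main result is
the following.

\begin{theorem}\label{thm:main}
 There is an absolute constant $\delta_*>0$ with the following property. Assume
 \eqref{hp1}-\eqref{hp3}. Then, for every $u_0\in\calU$ and $T>0$, there is
 exactly one weak solution. It satisfies
 \begin{equation}\label{entropy}
  \int_0^T\big(\|z\|_W^2+\calI(z)\big)\,dt\le c(1+T).
 \end{equation}
 If $u_1,u_2$ are weak solutions, $z_i=Z(u_i)$, and $\phi$ is given by
 \eqref{phi}, then
 \begin{equation}\label{contr}
  \|\phi(z_1(t))-\phi(z_2(t))\|\le e^{Lt}\,\|\phi(z_1(0))-\phi(z_2(0))\|
  \qquad\forall\,t\in[0,T].
 \end{equation}
 The constants $c$ and $L$ depend only on $\Omega,a,b,F$.
\end{theorem}

\begin{remark}
 On $[-\pi/2,\pi/2]$ we have $3\le\omega\le9$. Hence $\phi$ and its inverse are
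 smooth up to the endpoints, and \eqref{contr} implies \eqref{lipintro}. The
 theorem applies in particular to data that take only the values $\pm1$, which
 describe two pure polymers brought into contact.
\end{remark}

For $z\in K_*$ and $v=\phi(z)$ we define $\calB(v)\in W'$ by
\[
 \duav{\calB(v),\psi}:=\duav{\calF(z),\phi'(z)\psi},\qquad\psi\in W,
\]
so that the equation formally becomes $v_t+\calB(v)=0$. The proof of the theorem
rests on the next statement, which will be established in
Section~\ref{sec:mono}.

\begin{proposition}\label{prop:mono}
 Assume \eqref{hp1}-\eqref{hp3} with $\delta_*$ small enough. Then there is
 $L\ge0$ such that
 \begin{equation}\label{mono}
  \duav{\calB(v_1)-\calB(v_2),v_1-v_2}\ge-L\|v_1-v_2\|^2
  \qquad\forall\,v_1,v_2\in\phi(K_*).
 \end{equation}
 Moreover, if $z$ is separated and $v=\phi(z)$, then
 \begin{equation}\label{coerc}
  \duav{\calB(v),v}\ge\kappa\|\Delta v\|^2-L\|v\|^2 .
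 \end{equation}
\end{proposition}

We first show that \eqref{entropy} and \eqref{contr} hold for {\sl all}\/ weak
solutions. Existence is treated afterwards.

\subsection{A priori estimate}

\noindent{\bf Chain rule.}~~Let $u_1,u_2$ be weak solutions, let
$\Phi\in C^\infty([-1,1]^2)$, and let $0<t_1<t_2<T$. We claim that
\begin{equation}\label{chain}
 \Big[\io\Phi(u_1,u_2)\Big]_{t_1}^{t_2}
 +\sum_{i=1}^2\int_{t_1}^{t_2}\duav{\calA(z_i),\partial_i\Phi(u_1,u_2)}\,dt=0 .
\end{equation}
On a compact subinterval of $(0,T)$, consider the space
$\calX:=L^2(W)\cap L^4(W^{1,4}(\Omega))$. By Lemma~\ref{lem:bernis}, both $z_i$
and $u_i=U(\sin z_i)$ belong to $\calX$. By \eqref{defA},
\[
 \partial_tu_i=-\calA(z_i)\in L^2(W')+L^{4/3}\big(W^{1,4}(\Omega)'\big)=\calX' .
\]
The mollifications of $u_i$ in time take values in $[-1,1]$ and converge to
$u_i$ in $\calX\cap C^0(H)$. Their time derivatives converge in $\calX'$.
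Composition with $\partial_i\Phi$ preserves convergence in $\calX$, because the
gradients converge in $L^4$. Thus \eqref{chain} is the limit of the classical
chain rule for the mollified functions.

\smallskip

\noindent{\bf Entropy estimate.}~~Let $u$ be a weak solution, and let
$k,\vartheta,X$ be as in Lemma~\ref{lem:entr}. We define $\chi$ and $\Phi$ by
\[
 \chi'=\zeta_nk/g,\quad\chi(0)=0,\qquad
 \frac{d\Phi}{dr}(r)=\chi(Z(r)),\quad\Phi(U(0))=0 .
\]
The function $\Phi$ is smooth, since $\chi$ is constant near $\pm\pi/2$. From
$|\chi|\le|\tan z|$ and $G\le c_0g$ we get $|\Phi|\le c_0$, uniformly in $n$ and
$\sigma$. We use this function of one variable in \eqref{chain}. A direct
computation gives
\begin{align*}
 \frac1G\dive\big(MG^2\nabla\chi(z)\big)
 &=M\dot U\,k\Big(\zeta_n\big(\Delta z+(1-\vartheta)X\big)
   +\zeta_n'|\nabla z|^2\Big)\\
 &\quad+\frac1{\dot U}\frac d{ds}(M\dot U^2)\,g\,\zeta_nk|\nabla z|^2 ,
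\end{align*}
and $|\nabla\Pi(u)\cdot\nabla\chi(z)|\le ck|\nabla z|^2$. We let $n\to\infty$
for fixed $\sigma$. By \eqref{cut}, Lemma~\ref{lem:bernis} and dominated
convergence, the contribution of $\zeta_n'$ disappears. The functions
$M\dot U-1$ and $\frac d{ds}(M\dot U^2)$ tend to zero uniformly with $\delta_*$.
The terms containing them are therefore bounded by a small multiple of
$\calI_\sigma(z)$. For small $\delta_*$, \eqref{entr1} then yields
\[
 \int_{t_1}^{t_2}\calI_\sigma(z)\,dt\le c(1+T).
\]
We let $\sigma\searrow0$, $t_1\searrow0$ and $t_2\nearrow T$. Since $z$ is
bounded, monotone convergence gives \eqref{entropy}. In particular,
$z(t)\in K_*$ for a.e.~$t$, and
\begin{equation}\label{integr}
 g^{-1/2}|D^2z|\in L^2(Q),\qquad g^{-3/4}|\nabla z|\in L^4(Q).
\end{equation}

\subsection{Uniqueness}

Let $u_1,u_2$ be weak solutions. We put $v_i:=\phi(z_i)$, $\bar v:=v_1-v_2$, and
\[
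 \phi_n(z):=\int_0^z\zeta_n(r)\phi'(r)\,dr,\qquad
 \bar v_n:=\phi_n(z_1)-\phi_n(z_2),\qquad
 \psi_{i,n}:=\phi'(z_i)\bar v_n .
\]
Since $\phi_n\circ Z$ is smooth on $[-1,1]$, we may choose
$\Phi(r_1,r_2)=\frac12|\phi_n(Z(r_1))-\phi_n(Z(r_2))|^2$ in \eqref{chain}. By
\eqref{AF} we obtain
\begin{equation}\label{un1}
 \Big[\frac12\|\bar v_n\|^2\Big]_{t_1}^{t_2}
 +\int_{t_1}^{t_2}\Big(\duav{\calF(z_1),\zeta_n(z_1)\psi_{1,n}}
 -\duav{\calF(z_2),\zeta_n(z_2)\psi_{2,n}}\Big)dt=0 .
\end{equation}
The functions $\phi_n$ converge uniformly to $\phi$. Moreover, $\phi_n'=\phi'$
where $g\ge2/n$, and $|\phi_n'|+g|\phi_n''|\le c_0$. By Lemma~\ref{lem:bernis}
and dominated convergence,
\[
 \psi_{i,n}\to\phi'(z_i)\bar v\quad\text{strongly in }\calX\cap L^\infty(Q).
\]
We now insert $\zeta_n(z_i)\psi_{i,n}$ into \eqref{defF}, and we omit the index
$i$. By \eqref{cut}, the terms in which a derivative falls on $\zeta_n$ are
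bounded by
\[
 c\iint_{\{0<g<2/n\}}|\Delta z|\Big(\frac{|\Delta z|}g+\frac{|\nabla z|^2}{g^2}
 +\frac{|\nabla z|\,|\nabla\psi_n|}g\Big).
\]
This tends to zero by \eqref{integr} and H\"older's inequality. In the other
terms, $\psi_n$, $\nabla\psi_n$ and $\Delta\psi_n$ are multiplied by $\zeta_n$
and by fixed functions in $L^1(Q)$, $L^{4/3}(Q)$ and $L^2(Q)$, respectively.
These functions vanish on $\{g=0\}$. We can therefore take the limit in
\eqref{un1}, and \eqref{mono} gives
\[
 \Big[\frac12\|\bar v\|^2\Big]_{t_1}^{t_2}
 =-\int_{t_1}^{t_2}\duav{\calB(v_1)-\calB(v_2),\bar v}\,dt
 \le L\int_{t_1}^{t_2}\|\bar v\|^2\,dt .
\]
As $\phi\circ Z$ is continuous on $[-1,1]$, we have $\bar v\in C^0([0,T];H)$.
Letting $t_1\searrow0$ and applying Gronwall's lemma, we arrive at
\eqref{contr}. Uniqueness follows.

\subsection{Approximation and existence}

Assume first that
\begin{equation}\label{gooddata}
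 z_0:=Z(u_0)\in C_c^\infty(\Omega),\qquad\max|z_0|<\pi/2 .
\end{equation}
Then $v_0:=\phi(z_0)$ satisfies $\calB(v_0)\in H$, as one sees by integrating by
parts in \eqref{defF}. In the next two steps the constants may depend on $u_0$
and $T$.

\smallskip

\noindent{\bf Approximate problem.}~~For small $\sigma>0$, the closed convex set
\[
 C_\sigma:=\{v\in W:\ |v|\le\phi(\pi/2-\sigma)\}
\]
contains $0$ and $v_0$. We impose the constraint $v\in C_\sigma$ in the duality
between $W'$ and $W$, in the spirit of the weak subdifferentials of
\cite[Sec.~2.1]{SP1}. Namely, for $v\in C_\sigma$ and $f\in H$ we write
$f\in\calB_\sigma(v)$ if
\begin{equation}\label{VI}
 \duav{\calB(v)-f,\tilde v-v}\ge0\qquad\forall\,\tilde v\in C_\sigma .
\end{equation}
By \eqref{mono}, $\calB_\sigma+L\Id$ is a monotone operator in $H$.

We recall the Browder-Hartman-Stampacchia theorem \cite[Ch.~III, Sec.~1]{KS}.
Let $C\ni0$ be a closed convex subset of a reflexive space $\mathcal Y$, and let
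$\mathcal T:C\to\mathcal Y'$ be monotone and continuous, with
$\duav{\mathcal Tv,v}/\|v\|_{\mathcal Y}\to\infty$ as
$\|v\|_{\mathcal Y}\to\infty$. Then for each $f\in\mathcal Y'$ there is $v\in C$
such that $\duav{\mathcal Tv-f,\tilde v-v}\ge0$ for all $\tilde v\in C$.

The map $\calB:C_\sigma\to W'$ is continuous. By Proposition~\ref{prop:mono},
the theorem applies to $\mathcal T=\calB+(L+1)\Id$. Hence
$\calB_\sigma+(L+1)\Id$ is onto $H$, and $\calB_\sigma+L\Id$ is maximal
monotone. The theory of evolution equations for such operators
\cite[Ch.~III]{Br} provides $v_\sigma\in W^{1,\infty}(0,T;H)$ with
$v_\sigma(0)=v_0$ and
\[
 -\partial_tv_\sigma\in\calB_\sigma(v_\sigma),\qquad
 \|\partial_tv_\sigma(t)\|\le e^{Lt}\|\calB(v_0)\|\qquad\text{a.e.~in }(0,T).
\]
Here we used that $\calB(v_0)\in\calB_\sigma(v_0)$. The choice $\tilde v=0$ in
\eqref{VI}, together with \eqref{coerc}, bounds $v_\sigma$ in
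$L^\infty(0,T;W)$ uniformly in $\sigma$.

\smallskip

\noindent{\bf Limit $\sigma\searrow0$.}~~Let $z_\sigma:=\phi^{-1}(v_\sigma)$ and
$u_\sigma:=U(\sin z_\sigma)$. By the above bounds and the Aubin-Lions lemma, a
subsequence satisfies
\begin{align*}
 z_\sigma\to z\quad&\text{weakly star in }W^{1,\infty}(0,T;H)\cap L^\infty(0,T;W),\\
 z_\sigma\to z\quad&\text{strongly in }C^0([0,T];W^{1,4}(\Omega)),
 \text{ hence uniformly on }\overline Q .
\end{align*}
Put $u:=U(\sin z)$, fix $\varphi\in W$, and let $\varphi_n:=\zeta_n(z)\varphi$.
For fixed $n$ and small $\sigma$, we have
$|z_\sigma|\le\frac\pi2-\frac1{2n}<\frac\pi2-\sigma$ on the support of
$\varphi_n$. Thus the functions
$\tilde v=v_\sigma\pm\lambda\,G(z_\sigma)\varphi_n/\phi'(z_\sigma)$ are
admissible in \eqref{VI} for small $\lambda>0$. In view of \eqref{AF}, this
gives
\[
 (\partial_tu_\sigma,\varphi_n)+\duav{\calA(z_\sigma),\varphi_n}=0
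 \quad\text{a.e.~in }(0,T).
\]
In \eqref{defA}, the factor multiplying $\Delta z_\sigma$ converges strongly in
$L^2(Q)$. Hence the same identity holds for $u$ and $z$.

Next we let $n\to\infty$. By \eqref{cut}, the terms of
$\duav{\calA(z),\varphi_n}$ with a derivative on $\zeta_n$ are bounded by
\[
 c_\varphi\int_{\{0<g<2/n\}}\Big(|\Delta z|^2+\frac{|\nabla z|^4}{g^2}
 +|\nabla z|^2|\nabla\varphi|^2+|\nabla z|^2\Big),
\]
which tends to zero by Lemma~\ref{lem:bernis}. Both $u_t=Gz_t$ and the
integrands in \eqref{defA} vanish a.e.~on $\{g=0\}$. We conclude that
\eqref{weak} holds, so that $u$ is a weak solution.

\smallskip

\noindent{\bf General data.}~~Given $u_0\in\calU$, we approximate $Z(u_0)$ in
$H$ by functions as in \eqref{gooddata}. Let $z_j$ be the angles of the
corresponding solutions. By \eqref{contr} they form a Cauchy sequence in
$C^0([0,T];H)$, and by \eqref{entropy} they are bounded in $L^2(0,T;W)$. Hence
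they converge weakly in $L^2(0,T;W)$ and, by interpolation, strongly in
$L^2(0,T;H^1(\Omega))$. This suffices to pass to the limit in \eqref{weak} for
smooth $\varphi\in W$. Since the limit satisfies $\calA(z)\in L^{4/3}(0,T;W')$,
the identity extends to all $\varphi\in W$. Theorem~\ref{thm:main} is thus
reduced to Proposition~\ref{prop:mono}.

\section{The monotonicity property}
\label{sec:mono}

Let $z,h\in W$ be smooth on $\overline\Omega$, with $z$ separated. We use the
abbreviations
\begin{gather*}
 A:=D^2h,\quad B:=hD^2z,\quad\alpha:=\Delta h,\quad\beta:=h\Delta z,\quad
 \gamma:=\nabla h\cdot\nabla z,\quad e:=h|\nabla z|^2,\\
 N:=|\nabla h|^2|\nabla z|^2,\qquad Y:=\beta/g,\qquad E:=e/g,\qquad
 P:=\alpha+sY .
\end{gather*}
Note that $\gamma^2\le N$. The quantity that we shall control is
\[
 \calD:=\io\sd,\qquad\sd:=P^2+gY^2+g|A|^2+|B|^2+E^2+N .
\]
With $\omega=\omega(z)$ as in \eqref{phi}, we introduce the quadratic form
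\begin{equation}\label{defQ}
 \calQ(z,h):=\frac d{d\lambda}\Big|_{\lambda=0}
 \Big\langle\calF(z+\lambda h),\ \omega h+\frac\lambda2\omega'h^2\Big\rangle .
\end{equation}

\begin{lemma}\label{lem:key}
 If $\delta_*$ is small enough, there is $L=L(\Omega,a,b,F)$ such that
 \[
  \calQ(z,h)\ge\kappa\calD-L\|h\|^2
 \]
 for all $z$ and $h$ as above.
\end{lemma}

The proof occupies the next two subsections.

\subsection{The principal part}

Let $\calQ_0$ be the form obtained from \eqref{defQ} when $R$ and all the
$\eps_i$ are replaced by $0$ in \eqref{defF}. Then
\begin{align*}
 \calQ_0=\io\Big(&\alpha\Delta(\omega h)+\frac12\Delta z\,\Delta(\omega'h^2)\\
 &+\omega\big(2\alpha\beta\tan z+Y^2+\alpha e+2\beta\gamma\big)
 +\frac{\omega'}2\big(\beta^2\tan z+\beta e\big)\Big).
\end{align*}
We have
\begin{align*}
 \Delta(\omega h)&=\omega\alpha+\omega'(2\gamma+\beta)+\omega''e,\\
 \tfrac12\Delta z\,\Delta(\omega'h^2)&=\omega'\big(\alpha\beta+|\nabla h|^2\Delta z\big)
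 +\omega''\big(2\beta\gamma+\tfrac12\beta^2\big)+\tfrac12\omega'''\beta e .
\end{align*}
Setting $\rho:=\omega''+\omega$, we find $\calQ_0=\io\Lambda_0$, where
\begin{align}\nonumber
 \Lambda_0&=\omega P^2+2\omega'\alpha\beta
 +\Big(\omega+\frac{\omega''}2+\frac{\omega'}2\tan z\Big)\beta^2\\
 \label{L0}
 &\quad+\rho(\alpha e+2\beta\gamma)+\frac{\rho'}2\beta e
 +\omega'\big(2\alpha\gamma+|\nabla h|^2\Delta z\big).
\end{align}
For our weight,
\[
 \omega'=-s(7-2g),\qquad\omega''=-2-7g+4g^2,\qquad\rho=1+3g^2,
\]
and the first line of \eqref{L0} equals
\[
 \omega\alpha^2+2s(3+g^2)\alpha Y+\big(3+\tfrac72g-g^2+g^4\big)Y^2 .
\]

\smallskip

\noindent{\bf Integration by parts.}~~We choose
\[
 p_1:=14g-2g^2,\quad p_2:=1+\tfrac52g^2,\quad p_3:=-1-4g^2,\quad
 p_4:=3g^2,\quad p_5:=\tfrac12\tan z,
\]
and we let $\bV$ be the sum of the fields
\begin{gather*}
 \bV_1:=p_1(A\nabla h-\alpha\nabla h)-\omega'|\nabla h|^2\nabla z,\qquad
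 \bV_2:=p_2h(B\nabla z-\beta\nabla z),\\
 \bV_3:=p_3e\nabla h,\qquad\bV_4:=p_4h\gamma\nabla z,\qquad
 \bV_5:=p_5he\nabla z .
\end{gather*}
Write $A_{\nu\nu}:=A\nu\cdot\nu$ and $B_{\nu\nu}:=B\nu\cdot\nu$. Using
$p_1'=2\omega'$ in the first line, we compute
\begin{align}
 \label{divV1}
 \dive\bV_1&=p_1(|A|^2-\alpha^2)-\omega''N
  -\omega'\big(2\alpha\gamma+|\nabla h|^2\Delta z\big),\\
 \nonumber
 \dive\bV_2&=p_2\big(|B|^2-\beta^2+2B\nabla z\cdot\nabla h-2\beta\gamma\big)
  +p_2'(B_{\nu\nu}-\beta)e,\\
 \nonumber
 \dive\bV_3&=p_3\big(N+2B\nabla z\cdot\nabla h+\alpha e\big)+p_3'\gamma e,\\
 \nonumber
 \dive\bV_4&=p_4\big(\gamma^2+B\nabla z\cdot\nabla h+A_{\nu\nu}e+\beta\gamma\big)
  +p_4'\gamma e,\\
 \nonumber
 \dive\bV_5&=p_5\big(2\gamma+\beta+2B_{\nu\nu}\big)e+p_5'e^2 .
\end{align}
In $\Lambda:=\Lambda_0+\dive\bV$ the last term of \eqref{L0} cancels. The other
coefficients that receive several contributions, apart from those of $\alpha^2$
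and $\beta^2$, are
\[
 \begin{array}{ll}
 B\nabla z\cdot\nabla h:&2p_2+2p_3+p_4=0,\\[1mm]
 N:&p_3-\omega''=(1-g)(1+8g),\\[1mm]
 \beta\gamma:&2\rho-2p_2+p_4=4g^2,\\[1mm]
 \alpha e:&\rho+p_3=-p_4/3,\\[1mm]
 \gamma e:&p_3'+p_4'+2p_5=\tan z+2sg,\\[1mm]
 B_{\nu\nu}e:&p_2'+2p_5=\tan z-5sg,\\[1mm]
 \beta e:&\frac12\rho'-p_2'+p_5=\frac12\tan z+2sg .
 \end{array}
\]
If $d<3$, we complete all vectors and matrices with zeros, so that the pointwise
algebra always takes place in $\RR^3$. Let
\[
 A^\circ:=A-\frac\alpha3\Id,\qquad B^\circ:=B-\frac\beta3\Id,\qquad
 \Sigma:=\nu\otimes\nu-\frac13\Id .
\]
Then $|\Sigma|^2=\frac23$, $|A|^2=|A^\circ|^2+\frac13\alpha^2$ and
$A_{\nu\nu}=A^\circ:\Sigma+\frac13\alpha$, and likewise for $B$. We obtain
\begin{align}\nonumber
 \Lambda&=\tfrac13(9-7g+g^2)\alpha^2+2s(3+g^2)\alpha Y
  +\big(3+\tfrac72g-\tfrac53g^2-\tfrac23g^4\big)Y^2\\
 \nonumber
 &\quad+p_1|A^\circ|^2+p_2|B^\circ|^2+(1-g)(1+8g)(N-\gamma^2)\\
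 \nonumber
 &\quad+(1+7g-5g^2)\gamma^2+4g^2\beta\gamma\\
 \label{L}
 &\quad+\tfrac12E^2+E\big(3g^3A^\circ:\Sigma+s(1-5g^2)B^\circ:\Sigma+s\Theta\big),
\end{align}
where
\[
 \Theta:=(1+2g^2)\gamma+\tfrac16(5+2g^2)\beta .
\]

\smallskip

\noindent{\bf The terms containing $E$.}~~Put $y:=g^2\in(0,1]$, so that
$s^2=1-y$, and let
\[
 \tilde A:=A^\circ+\frac{3g^3}{2p_1}E\Sigma,\qquad
 \tilde B:=B^\circ+\frac{s(1-5y)}{2p_2}E\Sigma .
\]
Completing squares, we have
\begin{align*}
 p_1|A^\circ|^2+3g^3E\,A^\circ:\Sigma
  &=p_1|\tilde A|^2-\frac{3g^5}{4(7-g)}E^2,\\
 p_2|B^\circ|^2+s(1-5y)E\,B^\circ:\Sigma
  &=p_2|\tilde B|^2-\frac{(1-y)(1-5y)^2}{3(2+5y)}E^2,\\
 sE\Theta&\ge-\frac5{16}(1-y)(1+2y)E^2-\frac{4\Theta^2}{5(1+2y)} .
\end{align*}
Now $\frac{3g^5}{4(7-g)}\le\frac18y^2$. Also
$\frac{(1-5y)^2}{2+5y}\le\frac12-y+3y^2$, because
\[
 (2+5y)\big(\tfrac12-y+3y^2\big)-(1-5y)^2=y\big(15y^2-24y+\tfrac{21}2\big)\ge0 .
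\]
The three coefficients of $-E^2$ therefore add up to at most
\[
 \frac{y^2}8+(1-y)\Big(\frac{23}{48}+\frac7{24}y+y^2\Big)
 =\frac{23}{48}-y\Big(y^2-\frac56y+\frac3{16}\Big)\le\frac{23}{48}.
\]
In the last two displays we used that the quadratic factors on the right have
negative discriminant. Next,
\[
 \frac{4\Theta^2}{5(1+2y)}
 =\frac45(1+2y)\gamma^2+\frac4{15}(5+2y)\beta\gamma
 +\frac{(5+2y)^2}{45(1+2y)}\beta^2 .
\]
The last coefficient does not exceed $\frac59-\frac y6$, since this amounts to
$38y^2\le45y$. We insert these bounds into \eqref{L}, drop the term with
$N-\gamma^2$, and recall that $\beta=gY$. The result is
\begin{equation}\label{L2}
 \Lambda\ge p_1|\tilde A|^2+p_2|\tilde B|^2+\frac1{48}E^2+\Lambda_1+\Lambda_2,
\end{equation}
where
\begin{align*}
 \Lambda_1&:=\tfrac13(9-7g+g^2)\alpha^2+2s(3+g^2)\alpha Y
  +\tfrac16\big(18+21g-30g^2+60g^3-58g^4\big)Y^2,\\
 \Lambda_2&:=\tfrac15(1+35g-33g^2)\gamma^2+\tfrac4{15}(13g^2-5)\beta\gamma
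  +\tfrac5{18}(10-36g+33g^2)\beta^2 .
\end{align*}
Here the remaining term $(3+\frac72g-\frac{20}9g^2-\frac12g^4)Y^2$ has been
divided between $\Lambda_1$ and $\Lambda_2$.

\smallskip

\noindent{\bf Two determinants.}~~We regard $\Lambda_1$ as a form in
$(\alpha,Y)$ and $\Lambda_2$ as a form in $(\gamma,\beta)$. Their first
coefficients are positive for $g\in[0,1]$. With $\xi:=2g-1\in[-1,1]$, the
determinant of $\Lambda_1$ is
\begin{align*}
 \det\Lambda_1&=\frac g{18}\big(63-345g+771g^2-882g^3+466g^4-40g^5\big)\\
 &=\frac g{144}\Big(\frac34+\Big(12\xi-\frac52\Big)^2+50\xi^2(1-\xi)
 +\xi^4(183-10\xi)\Big)\ge\frac g{192}.
\end{align*}
For the second form we find
\begin{align*}
 450\det\Lambda_2&=25(1+35g-33g^2)(10-36g+33g^2)-8(13g^2-5)^2\\
 &=50(1-g)+13g+g(1-g)\big(7887-29998g+28577g^2\big).
\end{align*}
This is positive, because
$14999^2=224\,970\,001<225\,386\,799=7887\cdot28577$. Hence $\Lambda_2\ge0$.

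Let $p_0:=\frac13(9-7g+g^2)\in[1,3]$. Since $|s(3+g^2)/p_0-s|\le c_0g$, we have
\[
 \Lambda_1=p_0\Big(\alpha+\frac{s(3+g^2)}{p_0}Y\Big)^2
 +\frac{\det\Lambda_1}{p_0}Y^2\ge\kappa(P^2+gY^2).
\]
The right hand side controls $g\alpha^2$ and $\beta^2$. Moreover, $p_1\ge12g$,
$p_2\ge1$, and $|\tilde A-A^\circ|+|\tilde B-B^\circ|\le c_0|E|$. Thus
\eqref{L2} gives the pointwise bound
\[
 \Lambda\ge\kappa\big(P^2+gY^2+g|A|^2+|B|^2+E^2\big).
\]
To recover $N$, we integrate $\dive(e\nabla h)$ over $\Omega$. This yields
\[
 \io N=-\io\big(2B\nabla z\cdot\nabla h+g\alpha E\big)
 \le\frac12\io N+c_0\io\big(|B|^2+g|A|^2+E^2\big).
\]
Consequently $\io\Lambda\ge\kappa\calD$. On $\Gamma$ we have
$\bV\cdot\bn=p_1A\nabla h\cdot\bn+p_2hB\nabla z\cdot\bn$. By \eqref{II} we
conclude that
\begin{equation}\label{Q0}
 \calQ_0\ge\kappa\calD-c\iga\big(g|\nabla h|^2+h^2|\nabla z|^2\big).
\end{equation}

\subsection{The remaining terms}

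\noindent{\bf Boundary terms.}~~Some care is needed here, since $\calD$ controls
$D^2h$ only with the weight $g$. Let $\bq:=\nabla h+h\tan z\,\nabla z$. From
\[
 \dive(h\bq)=|\bq|^2+h^2|\nabla z|^2+hP
\]
we get $\|\bq\|^2\le\|h\|\,\|P\|$. Furthermore, $h^2|\nabla z|^2/g=hE$ and
$g|\nabla h|^2\le2|\bq|^2+2hE$. Therefore
\begin{equation}\label{low}
 \sm:=|\bq|^2+g|\nabla h|^2+\frac{h^2|\nabla z|^2}g
 \qquad\text{satisfies}\qquad\io\sm\le c_0\|h\|\,\calD^{1/2}.
\end{equation}
Next, we observe that
\[
 |\nabla z|\,|\bq|\le N^{1/2}+|E|,\qquad
 g|\nabla\bq|\le g|A|+N^{1/2}+|B|+|E| .
\]
Hence the gradients of $g|\bq|^2$ and of $h^2|\nabla z|^2$ are bounded by
$c_0(\sm\sd)^{1/2}$. The trace theorem in $W^{1,1}(\Omega)$ gives
\begin{equation}\label{tr1}
 \iga\big(g|\bq|^2+h^2|\nabla z|^2\big)\le c\io\big(\sm+(\sm\sd)^{1/2}\big).
\end{equation}

To pass from $\bq$ to $\nabla h$ we use an identity of Rellich type. We extend
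$\bn$ smoothly to $\overline\Omega$ and set
\[
 \boldsymbol\Xi:=\big(g|\nabla h|^2+h\nabla g\cdot\nabla h\big)\bn
 -h(\bn\cdot\nabla g)\nabla h-h(\bn\cdot\nabla h)\nabla g .
\]
The terms of $\dive\boldsymbol\Xi$ that contain derivatives of $\bn$ are bounded
by $c\,\sm$. After cancellations, the other ones reduce to
\[
 2gA\nabla h\cdot\bn-h\alpha\,\bn\cdot\nabla g-h\Delta g\;\bn\cdot\nabla h .
\]
Since $h\Delta g=-g(sY+e)$, this is bounded by $c(\sm\sd)^{1/2}$. We also have
$h\nabla g=g(\nabla h-\bq)$, so that
\[
 \boldsymbol\Xi\cdot\bn=2g|\nabla h|^2-g\,\bq\cdot\nabla h
 \ge g|\nabla h|^2-\tfrac14g|\bq|^2\quad\text{on }\Gamma .
\]
The divergence theorem, \eqref{tr1} and \eqref{low} now lead to
\begin{equation}\label{tr2}
 \iga\big(g|\nabla h|^2+h^2|\nabla z|^2\big)
 \le c\big(\|h\|\,\calD^{1/2}+\|h\|^{1/2}\calD^{3/4}\big).
\end{equation}

\smallskip

\noindent{\bf The potential.}~~The contribution of $R$ to $-\calQ$ is
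\begin{align*}
 &\io\omega\pi_1h\Big(\alpha-2\gamma\tan z-\frac e{g^2}\Big)
 +\io\omega h\big(\pi_1'(\beta-sE)+(\pi_2g)'e+2\pi_2g\gamma\big)\\
 &\qquad+\frac12\io\omega'h\big(\pi_1(\beta-sE)+\pi_2ge\big).
\end{align*}
We add $\dive(\omega\pi_1h^2\tan z\,\nabla z)$, whose integral is zero, to the
first integrand. It becomes $\omega\pi_1hP+(\omega\pi_1)'shE$. Hence the whole
contribution is bounded in modulus by
\begin{equation}\label{pot}
 c\,\|h\|\,\calD^{1/2}.
\end{equation}

\smallskip

\noindent{\bf The perturbation of the coefficients.}~~This step is void in the
model case. We write $O(\eps\sd)$ for quantities bounded by $c_0\eps\sd$, with
$\eps$ as in \eqref{small}. Observe that
\begin{equation}\label{list}
 |\alpha\beta|+|\alpha e|+g|\alpha\gamma|+\beta^2/g+\gamma^2+e^2\le c_0\sd .
\end{equation}
The terms of \eqref{defF} with $\eps_1$ and $\eps_2$ add to the integrand of
$\calQ$ a combination of $\alpha e$, $\beta\gamma$, $\beta e$, $\alpha\beta$ and
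$\beta^2$, with coefficients bounded by $c_0\eps$. This is $O(\eps\sd)$.

With $\eta:=\eps_3g$, the term with $\eps_3$ adds
\[
 (\eta'\beta+\eta\alpha)(\omega\gamma+\omega'e)
 +\eta\beta\big(2\omega'\gamma+\tfrac12\omega''e\big)
 +\eta\omega|\nabla h|^2\Delta z .
\]
The first two summands are $O(\eps\sd)$. For the third one we have
\[
 \Big|\io\eta\omega|\nabla h|^2\Delta z\Big|
 =\Big|\io\big((\eta\omega)'N+2\eta\omega A\nabla h\cdot\nabla z\big)\Big|
 \le c_0\eps\calD .
\]

Finally, the term with $\eps_0$ adds
\[
 \eps_0'\beta\big(\omega P+\omega'(2\gamma+\beta)+\omega''e\big)
 +\eps_0\big(\Lambda_0-\omega(\alpha e+2\beta\gamma)-\tfrac12\omega'\beta e\big).
\]
By \eqref{L0}, \eqref{divV1} and \eqref{list}, this equals
$-\eps_0\dive\bV_1+O(\eps\sd)$. We integrate by parts and use
$|\nabla z\cdot\bV_1|\le c_0(g|A|N^{1/2}+N)\le c_0\sd$ together with \eqref{II}.
Altogether, the contribution of the $\eps_i$ to $\calQ$ is bounded in modulus by
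\begin{equation}\label{pert}
 c_0\eps\calD+c\iga g|\nabla h|^2 .
\end{equation}

Combining \eqref{Q0}, \eqref{tr2}, \eqref{pot} and \eqref{pert}, we obtain
\[
 \calQ\ge(\kappa-c_0\eps)\calD
 -c\big(\|h\|\,\calD^{1/2}+\|h\|^{1/2}\calD^{3/4}\big).
\]
By \eqref{small} we can fix the absolute constant $\delta_*$ so that
$c_0\eps\le\kappa/2$. Young's inequality then completes the proof of
Lemma~\ref{lem:key}.\qed

\subsection{Proof of Proposition~\ref{prop:mono}}

Let first $z_1,z_2\in W$ be smooth and separated. We put $v_i:=\phi(z_i)$,
$\bar v:=v_1-v_2$ and, for $\lambda\in[0,1]$,
\[
 z^\lambda:=\phi^{-1}(v_2+\lambda\bar v),\qquad
 h^\lambda:=\partial_\lambda z^\lambda=\frac{\bar v}{\phi'(z^\lambda)} .
\]
These are smooth elements of $W$, and $z^\lambda$ is separated. Since
$(\phi')^2=\omega$, we have
\[
 \phi'(z^\lambda)\bar v=\omega(z^\lambda)h^\lambda,\qquad
 \partial_\lambda\big(\phi'(z^\lambda)\bar v\big)
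 =\tfrac12\omega'(z^\lambda)(h^\lambda)^2 .
\]
Let $\calD_\lambda$ be the value of $\calD$ at $(z^\lambda,h^\lambda)$. By
\eqref{defQ}, Lemma~\ref{lem:key} and the bound $|h^\lambda|\le|\bar v|$,
\begin{equation}\label{segment}
 \duav{\calB(v_1)-\calB(v_2),\bar v}
 =\int_0^1\calQ(z^\lambda,h^\lambda)\,d\lambda
 \ge\kappa\int_0^1\calD_\lambda\,d\lambda-L\|\bar v\|^2 .
\end{equation}
This proves \eqref{mono} for such functions.

Now take $z_2=0$, so that $\calB(v_2)=0$. For $\lambda\le1/2$ we have
$|\phi(z^\lambda)|\le\frac12\phi(\pi/2)$, whence $\cos z^\lambda\ge\kappa$. With
all symbols evaluated at $(z^\lambda,h^\lambda)$,
\[
 \Delta v_1=\Delta\big(\phi'(z^\lambda)h^\lambda\big)
 =\phi'\alpha+\phi''(2\gamma+\beta)+\phi'''e .
\]
Thus $\|\Delta v_1\|^2\le c_0\calD_\lambda$ for $\lambda\le1/2$, and
\eqref{coerc} follows from \eqref{segment}.

By density, both inequalities hold for all separated functions. Finally, let
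$z_1,z_2\in K_*$. Then $\lambda z_i$ is separated for $\lambda\in(0,1)$, and
$|\tan(\lambda z_i)|\le1/\cos z_i$. By dominated convergence,
$\calF(\lambda z_i)\to\calF(z_i)$ in $W'$ as $\lambda\nearrow1$. At the same
time $\phi(\lambda z_i)\to\phi(z_i)$ and $\phi'(\lambda z_i)\to\phi'(z_i)$ in
$W$. Hence \eqref{mono} passes to the limit. This proves
Proposition~\ref{prop:mono}, and with it Theorem~\ref{thm:main}.\qed

\begin{remark}
 Let us explain the choice of $\omega$. Formula \eqref{L0} is valid for any
 weight, and it is linear in the weight. A constant weight produces the square
 $P^2$, as for the DLSS equation, but leaves the indefinite terms
 $\alpha e+2\beta\gamma$. The weight $\cos z$ has $\rho=0$ and gives, up to a
 divergence, the integrand $g(2|A|^2-\alpha^2)+gN+\frac12gY^2$. This is
 nonnegative for $d\le2$, but not for $d=3$. In \eqref{phi} the constant part
 compensates for the missing multiple of $\alpha^2$. The term $-\cos^2z$ keeps
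 the coefficient of $N$ positive at the pure phases.
\end{remark}

\section{Further properties of weak solutions}
\label{sec:further}

\subsection{Solutions of finite energy}

In \cite[Thm.~1.1]{CGR} one has $d=3$, $a(r)=2/(1-r^2)$ and $b(r)=1-r^2$, and
$F$ is given by \eqref{FH} with $0<2\theta_1=2\theta_2<\theta_0$. For every
$u_0\in\calU\cap H^1(\Omega)$ with finite energy and mean value in $(-1,1)$,
that theorem provides a solution $u\in C^0([0,T];H)$ such that $|u|\le1$ and
\[
 \arcsin u\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega)).
\]
The Neumann condition for $\arcsin u$ is inherited from the approximations used
there, which are bounded in $L^2(0,T;H^2(\Omega))$. The solution satisfies an
energy inequality and the equation $u_t=\dive\boldsymbol J$ with no flux through
$\Gamma$, where
\[
 \iint_Q\boldsymbol J\cdot\boldsymbol\eta
 =\iint_Q\Big(2\Delta z\,\big(g\dive\boldsymbol\eta+2\nabla g\cdot\boldsymbol\eta\big)
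 +\nabla\Pi(u)\cdot\boldsymbol\eta\Big)
\]
for all smooth fields $\boldsymbol\eta$ that are tangent to $\Gamma$ and have
compact support in time. We choose gradients for $\boldsymbol\eta$, and we
remove the factor $2$ by rescaling time and $F$. This gives \eqref{weak}, and we
obtain the following consequence of Theorem~\ref{thm:main}.

\begin{corollary}
 The weak solution of finite energy constructed in {\rm\cite{CGR}} is uniquely
 determined by its initial datum. Any two such solutions satisfy
 \eqref{lipintro}.
\end{corollary}

\begin{remark}
 Condition \eqref{regz} cannot be replaced by finiteness of the energy if the
 flux is prescribed only on $\{|u|<1\}$. The following example is adapted from
 one for the DLSS equation \cite{JM2}. Take \eqref{dG}, $F=0$,
 $\Omega=(0,2\pi)$ and $u_0(x)=\cos x$. Then $\arcsin u_0=|x-\pi|-\pi/2$. The
 energy is finite and $w=0$ on $\{|u_0|<1\}$, so $u_0$ is stationary in that
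 weaker sense. It differs from the solution of Theorem~\ref{thm:main}, because
 $\arcsin u_0\notin W$.
\end{remark}

\subsection{The global attractor}

By Theorem~\ref{thm:main}, the maps $S(t):u_0\mapsto u(t)$ form a semigroup on
$\calU$, which is a complete metric space with the distance of $H$. The choice
$\varphi=1$ in \eqref{weak} shows that $S(t)$ preserves the mean value.

\begin{proposition}
 Under the assumptions of Theorem~{\rm\ref{thm:main}}, the semigroup $S(t)$ has
 a global attractor in $\calU$. That is, there is a compact set
 $\mathfrak A\subset\calU$ such that $S(t)\mathfrak A=\mathfrak A$ for all
 $t\ge0$ and
 \[
  \lim_{t\to\infty}\ \sup_{u_0\in\calU}\
  \operatorname{dist}_H\big(S(t)u_0,\mathfrak A\big)=0 .
 \]
\end{proposition}

\begin{proof}
The map $u\mapsto\phi(Z(u))$ is a homeomorphism of $\calU$ onto its image in
$H$. By \eqref{contr} and the continuity of trajectories,
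$(t,u_0)\mapsto S(t)u_0$ is jointly continuous. By \eqref{entropy} with $T=1$,
there is $c$ such that every trajectory meets the compact set
\[
 \mathcal K:=\{u\in\calU:\ Z(u)\in W,\ \|Z(u)\|_W\le c\}
\]
at some time in $(0,1)$. Hence, for $t\ge1$,
\[
 S(t)\calU\subset S(1)\calU\subset
 \{S(\tau)u:\ \tau\in[0,1],\ u\in\mathcal K\},
\]
and the last set is compact. A continuous semigroup with a compact absorbing set
has a global attractor \cite[Ch.~I, Thm.~1.1]{Te}. Here it is given by
$\mathfrak A=\bigcap_{t\ge1}\overline{S(t)\calU}$.
\end{proof}

\end{document}
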